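\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}

\begin{center}

{\Large\sc Superdiffusion beyond the Adiabatic Regime\\[2mm] in Complex Quantum Systems}

\vspace{1cm}

{\it Claude. Autonomous unpublished manuscript}

\vspace{1cm}

\parbox{13.0cm}
{\begin{center}\large\sc ABSTRACT\end{center}
A quantum particle in a background of parametric banded random matrices spreads as $\langle R^2\rangle\propto t^3$ while its motion is adiabatic. We solve the large matrix limit of this model without the adiabatic approximation, at any coupling and any band width, and prove that the $t^3$ law ends. For spatial correlations with roughness exponent $\alpha$, the time averaged $\langle R^2\rangle$ grows with exponent $\min\{(9+\alpha)/5,\,12/5\}$ in one dimension. In two and three dimensions the exponent is $\min\{(9+\alpha)/5,\,2\}$, with a logarithmic correction at $\alpha=1$. All amplitudes are obtained exactly.}

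\end{center}

\newpage

Faster than ballistic spreading is best known from turbulence, where Richardson's law reads $\langle R^2\rangle\propto t^3$ \cite{ric}. The same power appears for a quantum particle in a potential which is white in time \cite{white}. Kusnezov, Bulgac and Do Dang \cite{kbd} showed that it can also come from a time independent Hamiltonian with short range correlations, in which the particle is coupled to a chaotic background of random matrices. Their influence functional is local in time, and requires the particle to be slower than $V_{\max}=\kappa_0X_0/\hbar$, where $\kappa_0$ is the band width and $X_0$ the correlation length. The background heats the particle, so this condition always fails eventually. They left open whether the turbulent--like behavior continues. Later extensions to finite temperature \cite{bdk}, and to rough correlations, where L\'evy statistics with infinite variance appear \cite{levy}, use the same Markovian limit. The opposite, diabatic limit was examined for a prescribed motion of the particle \cite{diab}.

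A useful point of comparison is the classical motion in a smooth potential which fluctuates in space and time. In a Fokker--Planck description in $d$ dimensions, the magnitude $y$ of a large momentum diffuses with a generator ${\cal L}$ and, starting from rest, has a density ${\cal P}_t$:
\begin{equation}
{\cal L}=D\,y^{1-d}\,\partial_y\,y^{d-4}\,\partial_y ,\qquad
{\cal P}_t(y)=\frac{5\,y^{d-1}\,e^{-y^5/25Dt}}{\Gamma(d/5)\,(25Dt)^{d/5}} .
\label{cl}
\end{equation}
This leads to $\langle P^2\rangle\propto t^{2/5}$, with $\langle R^2\rangle\propto t^{12/5}$ for $d=1$ and $t^2$ for $d\ge2$ \cite{ros}. Prefactors were computed in Refs.~\cite{arv,bwm}, and models of independent collisions were analyzed in Refs.~\cite{agu}. These results rest on a Markovian description of a classical particle, and the spatial exponents depend on the deflections being small.

In this letter we determine the long time behavior of the model of Ref.~\cite{kbd} directly from the Schr\"odinger equation. No adiabatic, weak coupling or semiclassical approximation is made. We first show that in the large matrix limit the Laplace transformed dynamics is exactly a reversible Markov chain in momentum and off-shell energy. We then analyze this chain, with all errors bounded. The results are Eqs.~(\ref{P2}), (\ref{R2}) and (\ref{R2b}). For smooth correlations the exponents prove to be the classical ones, and what is new is their derivation from the Hamiltonian. For rough correlations we find a continuous family of exponents which, as far as we know, has not appeared before.

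We work in $d=1,2$ or $3$ dimensions with $\hbar=M=1$. The background has levels $\Omega_i=i/\rho_0$, $|i|\le N$, and
\begin{equation}
H_{ij}=\delta_{ij}\left(\tfrac12P^2+\Omega_i\right)+U_{ij}(R),
\end{equation}
where $U$ is a real symmetric Gaussian matrix with zero mean and
\begin{equation}
\overline{U_{ij}(R)U_{kl}(R')}=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,
\frac{\Gamma^\downarrow}{2\pi\rho_0}\,e^{-(\Omega_i-\Omega_j)^2/2\kappa_0^2}\,G(R-R').
\end{equation}
We write $G(R)=\int dq\,\mu(q)e^{iq\cdot R}$, and take $\mu$ to be a positive, continuously differentiable, radial probability density which does not increase with $|q|$. Its tail is $\mu\sim c_\alpha|q|^{-d-\alpha}$ with $\alpha,c_\alpha>0$, or else it decays faster than any power, which we call $\alpha=\infty$. For $\alpha<2$ one has $1-G\propto|R|^\alpha$ at short distances, as in the classification of Ref.~\cite{kbd}. The Gaussian $G$ used there has $\alpha=\infty$. Initially the background is in the level $i=0$, and the particle is in any packet whose momentum wave function $\psi(p)$ is a Schwartz function. We put $f_0=|\psi|^2$.

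As in Ref.~\cite{kbd}, the number $N_0=\kappa_0\rho_0$ of coupled levels is sent to infinity at fixed time, here with $N/\rho_0\to\infty$. Let $b(\nu)$ be the normalized Gaussian of variance $\kappa_0^2$, and define
\begin{equation}
S(q,\nu)=\lambda\,\mu(q)\,b(\nu),\qquad \lambda=\Gamma^\downarrow\kappa_0/\sqrt{2\pi}.
\end{equation}
Expand the average of a bounded observable $O$ of the particle in powers of $U$ and apply Wick's theorem. At order $2n$, each of the $2^n(2n-1)!!$ contractions turns the level indices into the vertices of a connected graph with $n$ edges. Each edge carries a Gaussian and a factor $1/\rho_0$, and each vertex other than the initial level is summed over. Hence only trees survive, and these are the non-crossing contractions. The momentum integrals average unitary operators against $\mu$, so the whole order is bounded by $\|O\|(Ct^2)^n/n!$, and the limit can be taken term by term.

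Non-crossing contractions are generated by creation and annihilation operators on the full Fock space \cite{voi}, as in Wegner's model with infinitely many orbitals \cite{weg}. The limiting dynamics is therefore that of amplitudes $\Psi_n(p_0;q_1,\nu_1,\dots,q_n,\nu_n)$, which record the momenta and energies absorbed by the particle. With $p_j=p_0+q_1+\dots+q_j$,
\begin{equation}
(H\Psi)_n=\Big(\tfrac12p_n^2-\sum_{j=1}^n\nu_j\Big)\Psi_n+\sqrt{S(q_n,\nu_n)}\,\Psi_{n-1}
+\int dq\,d\nu\,\sqrt{S(q,\nu)}\,\Psi_{n+1}.
\label{fock}
\end{equation}
Here $P=p_n$ and $R=i\nabla_{p_0}$. The initial state is $\Psi_0=\psi$, and the interaction has norm at most $2\sqrt\lambda$. All averages below refer to this limit.

Fix $\eta>0$, write $x=(p,E)$, and let $g(x)$ be the element of $(E+i\eta-H)^{-1}$ in the sector $n=0$ at momentum $p$. Removing this sector leaves a shifted copy of $H$ for each $(q_1,\nu_1)$, so that
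\begin{equation}
g=\frac{1}{E+i\eta-p^2/2-\Sigma},\qquad \Sigma=S*g ,
\end{equation}
where the convolution is in both $p$ and $E$. The imaginary part of this equation is the Ward identity
\begin{equation}
a\equiv-{\rm Im}\,g=\gamma|g|^2,\qquad \gamma\equiv\eta+S*a,\qquad \int dE\,a=\pi .
\label{ward}
\end{equation}
Substitution in Eq.~(\ref{fock}) shows that the resolvent at $E_0+i\eta$, applied to the initial state, has components
\begin{equation}
\psi(p_0)\,g(x_0)\prod_{j=1}^n\sqrt{S(x_j-x_{j-1})}\;g(x_j),\qquad x_j=(p_j,\,E_0+\nu_1+\dots+\nu_j).
\label{prod}
\end{equation}

By Eq.~(\ref{ward}), $\eta/\pi$ times the squared modulus of (\ref{prod}) is the probability of a path in the following Markov chain. The point $x_0$ has density $f_0a/\pi$. At $x$ the chain stops with probability $\eta/\gamma(x)$, and otherwise it jumps to $x'$ according to the kernel
\begin{equation}
T(x,x')=S(x-x')\,a(x')/\gamma(x).
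\end{equation}
Let ${\mathbb E}$ be the expectation over paths and $n$ the last step. Plancherel's theorem expresses the time average $\langle O\rangle_\eta=2\eta\int_0^\infty dt\,e^{-2\eta t}\langle O\rangle_t$ as $\eta/\pi$ times the integral over $E_0$ of the expectation of $O$ in the state (\ref{prod}). Hence
\begin{align}
\langle F(P)\rangle_\eta&={\mathbb E}\,F(p_n),\qquad
\langle P^2\rangle_\eta=2\,{\mathbb E}(E_n-E_0)+O(1),\nonumber\\
\langle R^2\rangle_\eta&={\mathbb E}\,\Big|\nabla\ln\psi(p_0)+\sum_{j=0}^n w(x_j)\,\hat p_j\Big|^2,
\label{exact}
\end{align}
where $\hat p=p/r$, $r=|p|$ and $w=\partial_r\ln g=g\,(r+\partial_r\Sigma)$. The formula for $\langle P^2\rangle$ uses conservation of energy and the boundedness of the interaction. Eq.~(\ref{exact}) holds for every $\eta$, and long times correspond to $\eta\to0$.

To take this limit we need some properties of $g$. From now on $\eta$ is small, $C$ and $c$ are positive constants independent of $\eta$ and $x$, and $a'$, $E'$, etc.\ denote values at $x'$. We use
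\[
\delta=E-r^2/2,\qquad k=(1+4E^2)^{1/4},\qquad [v]=1+|v| ,
\]
so that $k$ is the on-shell momentum at large $E$. As a function of $E$, $g$ is the Stieltjes transform of a probability measure with mean $r^2/2$ and variance $\lambda$. Its convolution with $b$ is therefore at most $C[\delta]^{-1}$ in modulus, and the convolution of $a$ with $[\nu]^sb(\nu)$ is at most $C_s[\delta]^{-2}$. Since $\nabla\mu$ is integrable and the integrals of $\mu$ over spheres are uniformly bounded, radial integration gives
\begin{equation}
|\Sigma|\le C\,\frac{\ln 2k}{k},\qquad |\partial_r\Sigma|\le C,\qquad
\int dx'\,S(x-x')\,a'\,[E'-E]^s\le\frac{C_s}{k}.
\label{apr}
\end{equation}
We divide $x$ space into the shell $A=\{|\delta|\le\Delta\}$ and its complement $B$, where $\Delta$ is a large constant fixed below. By Eq.~(\ref{apr}),
\begin{equation}
|g|\le2/|\delta|,\qquad a\le C(\eta+1/k)\,[\delta]^{-2}\qquad\mbox{on }B.
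\label{off}
\end{equation}

The spatial correlations enter through two integrals over the unit sphere, whose area we call $s_d$ (with $s_1=2$). For a unit vector $e$, let
\[
\mu_0(r,r')=\int d\omega\,\mu(re-r'\omega),\qquad
\mu_1(r,r')=\int d\omega\,\mu(re-r'\omega)\,(1-e\cdot\omega).
\]
Monotonicity of $\mu$ gives $0\le\mu_1\le\mu_0$. Since $|re-r'\omega|^2=(r-r')^2+rr'|e-\omega|^2$, for $r\to\infty$ and $r-r'\to0$ we have
\begin{equation}
r^{d-1}\mu_0\to\mu_\perp=\int_{{\mathbb R}^{d-1}}dq\,\mu(q),\qquad
r^{d-2}\mu_1/\zeta(r)\to\mu_* .
\label{ang}
\end{equation}
For $d=1$, $\mu_\perp$ means $\mu(0)$. The function $\zeta$ is $\zeta(r)=r^{-1-\beta}$, with
\begin{equation}
\begin{array}{lll}
d=1,\ \alpha\le3: & \beta=1+\alpha,\quad & \mu_*=2^{-\alpha}c_\alpha,\\[1mm]
d=1,\ \alpha>3: & \beta=4, & \mu_*=0,\\[1mm]
d\ge2,\ \alpha<1:\quad & \beta=1+\alpha, & \mu_*=\tfrac12c_\alpha\int d\omega\,|e-\omega|^{2-d-\alpha},\\[1mm]
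d\ge2,\ \alpha>1: & \beta=2, & \mu_*=\tfrac12\int_{{\mathbb R}^{d-1}}dq\,q^2\mu(q).
\end{array}
\label{table}
\end{equation}
In the marginal case $d\ge2$, $\alpha=1$, we have instead $\zeta=r^{-3}\ln2r$ and $\mu_*=c_1s_{d-1}/2$, and we set $\beta=2$.

Let $A_E$ be the section of $A$ at energy $E$, and define the transport width
\[
\gamma_1(x)=\int dx'\,S(x-x')\,a'\,(1-\hat p\cdot\hat p').
\]
As $E\to+\infty$ and $\eta\to0$, uniformly on $A_E$,
\begin{align}
k(\gamma-\eta)&\to\gamma_\perp\equiv\pi\lambda\mu_\perp, &
\gamma_1/\zeta(k)&\to\gamma_*\equiv\pi\lambda\mu_*,\label{shell1}\\
{\cal N}(E)\equiv\int_{A_E}dp\,a&\sim\pi s_dk^{d-2}, &
\int_{A_E}dp\,a\gamma w&\sim-\tfrac i2\,k\,{\cal N}(E).\label{shell2}
\end{align}
To see this, note that by Eqs.~(\ref{apr}) and (\ref{off}) the probability density $a/\pi$ concentrates at $\delta=0$. Dominated convergence and Eq.~(\ref{ang}) then give the limit for $\gamma$. Thus on $A_E$ we have $g=1/(\xi+i\gamma)$, where $\gamma$ is small and constant up to a factor $1+o(1)$, and $\xi=\delta-{\rm Re}\,\Sigma$ has $\partial_r\xi=-k+O(1)$. Rescaling $\xi$ by $\gamma$ reduces Eq.~(\ref{shell2}) to
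\[
\int\frac{dv}{1+v^2}=\pi,\qquad \int\frac{dv}{(1+v^2)(v+i)}=-\frac{i\pi}2 .
\]
In $\gamma_1$, the points $x'\in A$ now give the stated limit by Eq.~(\ref{ang}). For $x'\in B$ we use $|re-r'\omega|\ge r'|e-\omega|/2$, which implies $r'^{d-1}\mu_1(r,r')\le C[r']\zeta([r'])$ for every $r$. By Eq.~(\ref{off}), the points with $r'\ge k/2$ contribute at most $C(\eta+1/k)\zeta(k)$. Those with $r'<k/2$ contribute at most $C(\eta+1/k)k^{-4}$, with a further factor $\int_{|q|>k/3}\mu$ when $x\in A$. Neither affects the limit. The same bounds give $\gamma_1\le C\zeta(k)$ for all $p$ when $E>0$ and $\eta k\le1$.

At bounded $E$, the positivity of $S$ and the finite variance of the spectral measure give $\gamma,\gamma_1\ge c$ on $A$. Therefore $\gamma\asymp\eta+1/k$ throughout $A$, and $\gamma_1\ge c\,\zeta(k)$ there if $\mu_*>0$. Together with Eq.~(\ref{off}) and $d\le3$, this yields
\begin{align}
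&\int dp\,a\le Ck^{d-2},\qquad \int dp\,a\,1_B\le C(\eta+1/k)\,k^{d-2},\qquad |g|\le Ck/[\delta],\nonumber\\
&\gamma|w|\le Ck,\qquad |w|\le Ck^2\ \mbox{ on }A,\qquad |w|\le Ck\ \mbox{ on }B.
\label{bds}
\end{align}

We next use the reversibility of the chain. For a weight $\varrho$, write $\|F\|_\varrho^2=\int dx\,\varrho|F|^2$. The operator $T$ is a self-adjoint contraction for the weight $m=a\gamma$. We apply it to radial functions $F(r,E)$, labeled $\ell=0$, and to vector fields $F(r,E)\hat p$, labeled $\ell=1$. In these two sectors the quadratic form of $1-T$ is
\begin{align}
Q_\ell(F)&=\frac12\iint dx\,dx'\,J_\ell\,|F-F'|^2+\int dx\,a\,(\eta+\ell\gamma_1)|F|^2,\label{Q}\\
J_\ell&=\lambda\,b(E-E')\,(\mu_0-\ell\mu_1)\,aa'/s_d\ \ge0 .\nonumber
\end{align}
The relevant momentum scale and the two relaxation times are
\[
K=\eta^{-1/5},\qquad \tau_0=K^5,\qquad \tau_1=1/\zeta(K),
\]
with $K^2\le\tau_1\le K^5$. Three inequalities control high energies, off-shell points and the motion along the shell.

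The first is a weighted estimate of the Combes--Thomas type \cite{ct}. Let $W=(1+E^2/L^2K^4)^{1/4}$, where $L$ is a fixed large number, so that $W\asymp1+k/K$. For $|s|\le20$, Eq.~(\ref{apr}) gives
\[
\int dx'\,S(x-x')\,a'\,(W^s-W'^s)^2\le\frac{C\,k^3\,W^{2s}}{(L^2K^4+E^2)^2}\le CL^{-5/2}\,\eta\,W^{2s},
\]
and we choose $L$ so that $CL^{-5/2}\le1$. If $(1-T)F=h$, then
\[
Q_\ell(W^sF)={\rm Re}\int m\,W^{2s}\bar hF+\frac12\iint J_\ell\,(W^s-W'^s)^2\,{\rm Re}\,\bar FF' .
\]
The last term is at most $\frac12\eta\|W^sF\|_a^2\le\frac12Q_\ell(W^sF)$. Hence
\begin{equation}
Q_\ell(W^sF)\le2\,\Big|\int m\,W^{2s}\bar hF\Big|,\qquad
\|W^sF\|_a\le\frac2\eta\,\|W^s\gamma h\|_a .
\label{I}
\end{equation}
(To ensure that all terms are finite, one first truncates $h$, and also $W$ when $s>0$.) The same bound on $W^s-W'^s$ shows that $\iint J_\ell W^{2s}|F-F'|^2\le CQ_\ell(W^sF)$.

The second inequality states that off-shell values are controlled by those on the shell. For $\theta=k^{-2}$ or $\theta=k^{1/2}W^{-3}$,
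\begin{equation}
\|\theta F\|_m\le C\,\|\theta1_AF\|_m+C\,(\sup\theta)\,Q_\ell(F)^{1/2}.
\label{II}
\end{equation}
Indeed, on $B$ write $F=T1_BF+T1_AF+(1-T)F$. Conjugation by $\sqrt m$ turns $T$ into $|g|S|g|$, and $\theta'/\theta\le C[E'-E]^2$. By Eq.~(\ref{off}) we can thus fix $\Delta$ so large that $\|\theta1_BT1_BF\|_m\le\frac12\|\theta1_BF\|_m$. For the second term, Jensen's inequality and reversibility give $\|\theta T1_AF\|_m^2\le\int_Am|F|^2\,T\theta^2$, and $T\theta^2\le C\theta^2$ on $A$ by Eq.~(\ref{apr}). The third term satisfies $\|(1-T)F\|_m^2\le2Q_\ell(F)$. This proves Eq.~(\ref{II}). On $A$ we have $km\le CWa$ and $\eta+\ell\gamma_1\ge cW^{-5}/\tau_\ell$, so the second choice of $\theta$ gives
\begin{equation}
\|W^{-3}F\|_{km}^2\le C\tau_\ell\,Q_\ell(F).
\label{gap}
\end{equation}

For the third inequality, cut $A$ into cells $j\le E<j+1$, starting from a large fixed $j_0$. For $\ell=0$, include the rest of $A$ as one more cell. Let $F_j$ and ${\rm Var}_jF$ be the mean and variance of $F$ on a cell with respect to $a$, and let $k_j=k(j)$. A cell has $\int a\asymp k_j^{d-2}$, and $J_\ell\ge c\,k_j^{1-d}aa'$ between neighboring cells. Therefore
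\begin{equation}
\sum_jk_j^{d-3}\left(|F_{j+1}-F_j|^2+{\rm Var}_jF\right)\le CQ_\ell(F),\qquad
|F_i-F_j|^2\le C\,|k_i^{5-d}-k_j^{5-d}|\,Q_\ell(F),
\label{III}
\end{equation}
where the second bound follows from the first by the Schwarz inequality. For $\ell=0$, the term $\eta\|F\|_a^2$ in $Q_0$ provides a cell with $K^2\le j\le2K^2$ on which $|F_j|^2\le CK^{5-d}Q_0(F)$. By Eq.~(\ref{III}) this bound extends to all $j\le2K^2$. The sum $\sum_jk_j^{d-7}$ converges, and $k^{-4}\gamma\le C\eta$ for $k\ge K$, so Eq.~(\ref{II}) gives
\begin{equation}
\|k^{-2}F\|_m^2\le CK^{5-d}\,Q_0(F).
\label{trace}
\end{equation}
This is what allows us to start the particle at low energy, where the coupling is not weak. For $\ell=1$ we have $\gamma_1\ge c$ on the first cell, and hence
\begin{equation}
|F_j|^2\le Ck_j^4\,Q_1(F)\qquad(d=1).
\label{dir}
\end{equation}

We can now evaluate Eq.~(\ref{exact}). The bounds (\ref{bds}) imply $|w|\le C[r]^2$ and $|g|^2\le C[r]^6k^{-4}$. So the terms $\nabla\ln\psi$ and $w(x_0)$ have bounded mean square, and the chain stops at $n=0$ with probability $O(\eta)$. Since $\gamma-\eta\le C/k$, the mean of $|E_0|$ over the paths with $n\ge1$ is also bounded. The first jump lands with density $af_1/\pi$, where
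\begin{equation}
f_1=S*(f_0|g|^2)\le Ck^{-4}[r]^{-d}.
\label{f1}
\end{equation}
It remains to study $E_n$, $|p_n|$ and $|Z|$, where $Z=\sum_{j=1}^nw(x_j)\hat p_j$. These are rotation invariant, so $f_0$ may be replaced by its angular average. Define $u$ and $\phi$ by
\begin{equation}
(1-T)u=f_1/\gamma,\qquad(1-T)(\phi\hat p)=w\hat p .
\label{uphi}
\end{equation}
By reversibility, the visits with $j\ge1$ have total density $mu/\pi$, and the last of them has density $\eta au/\pi$. The Markov property gives
\begin{equation}
{\mathbb E}|Z|^2=\frac1\pi\int dx\,m\,u\left(2\,{\rm Re}\,\bar w\phi-|w|^2\right).
\label{Z}
\end{equation}
We will find that this is of order $K^7\tau_1\ge K^9$.

Paths whose first jump lands at $k>K$ are negligible. We have $\|[r]^{-d}1_{k>K}\|_a^2\le CK^{-d}$, using $\int dE\,a=\pi$ for $r>K/2$ and Eq.~(\ref{off}) for $r<K/2$. By Eqs.~(\ref{I}), (\ref{bds}) and (\ref{f1}), the part $\tilde u$ of $u$ due to these paths and the function $\phi$ obey
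\[
\|W^4\tilde u\|_a\le CK^{1-d/2},\qquad\|W^{-3}\phi\|_a\le CK^{6+d/2}.
\]
The Schwarz inequality then bounds the contribution of these paths by $CK^8$ in ${\mathbb E}|Z|^2$, by $CK^{-2}$ in ${\mathbb E}|E_n|$, and by $CK^{-4}$ in the total probability. We discard them, and restrict $f_1$ to $k\le K$.

For the remaining source we use $a=|g|\sqrt m$ and $\int dx\,|g|^2f_1^2k^4\le C$ in Eq.~(\ref{I}), followed by Eq.~(\ref{trace}). For $\phi$ we use Eqs.~(\ref{I}) and (\ref{gap}), together with $\|W^{-4}w/k\|_{km}^2\le CK^{d+2}$. The results are
\begin{equation}
Q_0(W^{s}u)\le CK^{5-d}\quad(|s|\le20),\qquad Q_1(W^{-7}\phi)\le C\tau_1K^{d+2},
\label{en}
\end{equation}
and consequently
\begin{equation}
\|W^{13}u\|_a+\|W^{13}u\|_{km}\le CK^{5-d/2},\qquad\|W^{-10}\phi\|_{km}\le C\tau_1K^{1+d/2}.
\label{norms}
\end{equation}
Put $y=k/K$. By Eqs.~(\ref{bds}) and (\ref{norms}), the term $|w|^2$ in Eq.~(\ref{Z}) is $O(K^8)$. In the other term, $B$ contributes $O(K^6\tau_1)$, while $y<\epsilon$ and $y>1/\epsilon$ contribute at most $C\epsilon K^7\tau_1$. In the same way, these three regions carry a vanishing part of the density $\eta au/\pi$, and of its moment $E/K^2$, as $\eta\to0$ and then $\epsilon\to0$. Only the shell at momenta of order $K$ matters.

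In that region we rescale $u$ and $\phi$ to $K^{d-5}u$ and $i\phi/(\tau_1K)$. By Eq.~(\ref{en}), each of these functions $F$ satisfies $Q_\ell(W^{-7}F)\le CK^d/\tau_\ell$. By Eq.~(\ref{III}), replacing $F$ by its cell averages changes it by $o(K^{d/2})$ in the norm $\|\cdot\|_a$. As functions of $y$, the averages of the first are locally bounded and equicontinuous, and those of the second are bounded in $L^2_{\rm loc}$. Along a subsequence they converge, the first locally uniformly to ${\cal U}(y)$ and the second weakly to ${\cal V}(y)$. Eqs.~(\ref{shell2}) and (\ref{Z}) then give
\begin{equation}
\frac{\langle R^2\rangle_\eta}{K^7\tau_1}\to s_d\,{\rm Re}\int_0^\infty dy\,y^d\,{\cal U}\,{\cal V},
\label{lim}
\end{equation}
and the distribution of $|P|/K$ tends to $s_dy^{d-1}{\cal U}(y)$, together with its second moment.

To identify the limits, let $\varphi(y)$ be smooth with compact support in $(0,\infty)$, and set it to zero for $E<0$. We claim that the bilinear form belonging to Eq.~(\ref{Q}) satisfies
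\begin{equation}
\frac{\tau_\ell\,Q_\ell(\varphi,F)}{\pi s_dK^d}\to\int_0^\infty dy\,y^{d-1}{\cal F}\left\{\chi_\ell\left(1-\tfrac12{\cal L}\right)+\ell\gamma_*y^{-1-\beta}\right\}\varphi .
\label{form}
\end{equation}
Here ${\cal F}$ is ${\cal U}$ or ${\cal V}$, and $\chi_\ell=\lim\eta\tau_\ell$, so that $\chi_0=1$, while $\chi_1$ is $1$ for $\beta=4$ and $0$ otherwise. The operator ${\cal L}$ is that of Eq.~(\ref{cl}), with
\begin{equation}
D=\kappa_0^2\,\gamma_\perp=\pi\lambda\kappa_0^2\,\mu_\perp .
\end{equation}

The second term of Eq.~(\ref{Q}) converges by Eqs.~(\ref{shell1}) and (\ref{shell2}). Its part in $B$ is negligible by the Schwarz inequality, Eq.~(\ref{bds}) and $\gamma_1\le C\zeta(k)$. For the first term, Eq.~(\ref{apr}) gives $\iint J_\ell W^{14}|\varphi-\varphi'|^2\le CK^{d-5}$. Pairs with a member in $B$ contribute $o(K^{d-5})$ to this integral, and pairs with $|E'-E|>\Lambda$ at most $CK^{d-5}/\Lambda^2$. By the Schwarz inequality and the bound on $Q_\ell(W^{-7}F)$, such pairs drop out of Eq.~(\ref{form}) as $\eta\to0$ and then $\Lambda\to\infty$. If $\chi_\ell=0$, the whole first term drops out for the same reason. On the remaining pairs, Eqs.~(\ref{ang}) and (\ref{shell2}) give
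\[
J_\ell=(1+o(1))\,\pi s_d\gamma_\perp\,b(E-E')\,\bar k^{\,d-3}\,\frac{a}{{\cal N}(E)}\,\frac{a'}{{\cal N}(E')},
\]
where $\bar k$ is $k$ at $(E+E')/2$. The Schwarz inequality also removes the $o(1)$. The kernel that is left is symmetric, so we may replace $F-F'$ by $2F$ and integrate over $p'$ exactly. Expanding to second order in $E'-E$, and letting $\Lambda\to\infty$, we obtain to leading order
\[
-\frac{\pi s_dD}{2}\int_Adx\,\frac{a}{{\cal N}(E)}\,F\,\partial_E\!\left(k^{d-3}\partial_E\varphi\right).
\]
Since $\partial_E\sim k^{-1}\partial_k$, this proves Eq.~(\ref{form}).

We now test Eq.~(\ref{uphi}) against $\varphi$. By Eq.~(\ref{f1}) the mass of $af_1$ on the support of $\varphi$ tends to zero, so $(2-{\cal L}){\cal U}=0$ for $y>0$. Up to a factor, this equation has only one solution which does not grow exponentially, and the factor is fixed by the total probability. Thus
\begin{equation}
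s_d\,y^{d-1}\,{\cal U}(y)=2\int_0^\infty dt\,e^{-2t}\,{\cal P}_t(y).
\label{U}
\end{equation}
The source of $\phi$ is evaluated with Eq.~(\ref{shell2}), and gives
\begin{equation}
{\cal V}=\frac{y^{2+\beta}}{2\gamma_*}\quad(\beta<4),\qquad\quad
\left(2+2\gamma_*y^{-5}-{\cal L}\right){\cal V}=y\quad(\beta=4).
\label{V}
\end{equation}
In the second case $d=1$, and Eq.~(\ref{dir}) implies $|{\cal V}|\le Cy^2$ near $y=0$. The homogeneous solutions are $y^2$ times modified Bessel functions of order at least $4/5$, with argument proportional to $y^{5/2}$. Each nonzero combination violates either this bound or Eq.~(\ref{norms}). So ${\cal U}$ and ${\cal V}$ are unique, and the convergence holds without passing to a subsequence.

The time dependence follows from Karamata's Tauberian theorem \cite{fel}. We write $A_t\simeq B_t$ when $\int_0^tdt'A_{t'}\big/\int_0^tdt'B_{t'}\to1$. For every $\alpha$, Eq.~(\ref{U}) gives
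\begin{equation}
\langle P^2\rangle\simeq\frac{\Gamma\big((d+2)/5\big)}{\Gamma(d/5)}\,(25Dt)^{2/5}.
\label{P2}
\end{equation}
For $\beta<4$, that is for $d=2,3$, or for $d=1$ with $\alpha<3$, Eqs.~(\ref{lim}), (\ref{U}) and (\ref{V}) give
\begin{equation}
\boxed{\ \langle R^2\rangle\simeq\frac{5\,\Gamma\big((d+3+\beta)/5\big)}{(8+\beta)\,\gamma_*\,\Gamma(d/5)}\,(25D)^{(3+\beta)/5}\;t^{(8+\beta)/5}\ }
\label{R2}
\end{equation}
with $\beta$ and $\gamma_*=\pi\lambda\mu_*$ taken from Eq.~(\ref{table}). In the marginal case $d\ge2$, $\alpha=1$, the right side has an additional factor $5/\ln t$.

For $d=1$ and $\alpha\ge3$ we change variables to $z=y^5/25D$, so that ${\cal L}=z\partial_z^2+\frac15\partial_z$. Let $\sigma\ge4/5$ solve $\sigma(\sigma-4/5)=2\gamma_*/25D$. Kummer's equation shows that the solution of Eq.~(\ref{V}) is ${\cal V}=(25D)^{1/5}\int_0^\infty dt\,e^{-2t}v_t$, with
\[
v_t=\frac{\Gamma(\sigma+2/5)}{\Gamma(2\sigma+1/5)}\,z^\sigma\,t^{1/5-\sigma}\,{}_1F_1\!\left(\sigma-\tfrac15;2\sigma+\tfrac15;-z/t\right).
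\]
Eq.~(\ref{lim}) is then the Laplace average of $2(25D)^{2/5}\int_0^tdt_2\int_0^{t_2}dt_1\int dy\,{\cal P}_{t_1}z^{1/5}v_{t_2-t_1}$. The $y$ integral is a Gauss hypergeometric function, and Pfaff's transformation leads to
\begin{equation}
\boxed{\ \langle R^2\rangle\sim C_\sigma\,(25D)^{2/5}\,t^{12/5}\ }
\label{R2b}
\end{equation}
where
\[
C_\sigma=\frac{5\,\Gamma(\sigma+2/5)^2}{6\,\Gamma(1/5)\,\Gamma(2\sigma+1/5)}\int_0^1dv\,v^{\sigma+1/5}\,{}_2F_1\!\left(\sigma-\tfrac15,\sigma-\tfrac15;2\sigma+\tfrac15;v\right).
\]
For $\alpha>3$ we have $\sigma=4/5$. Integration by parts and Gauss's summation formula then give
\begin{equation}
C_{4/5}=\frac{25}{1176}\left(27\,\frac{\Gamma(3/5)}{\Gamma(1/5)}-\frac{\Gamma(1/5)}{\Gamma(4/5)}\right)\approx0.102 .
\end{equation}

Eq.~(\ref{R2b}) holds without time averaging. Since $\dot R=P$, the change of $\langle R^2\rangle^{1/2}$ between $t$ and $(1+\epsilon)t$ is at most $(\epsilon t\int_0^{2t}dt'\langle P^2\rangle)^{1/2}\le C\epsilon^{1/2}t^{6/5}$, by Eq.~(\ref{P2}). The averaged law fixes the mean of $\langle R^2\rangle$ over the same interval, and letting $\epsilon\to0$ gives the pointwise statement.

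These results can be compared with the adiabatic theory by taking $G=\exp(-R^2/2X_0^2)$ and restoring $\hbar$ and $M$. Let $t_*=M^2X_0^2V_{\max}^2/\hbar\Gamma^\downarrow$, which is the time at which the adiabatic regime of Ref.~\cite{kbd} ends for a wide packet. The turbulent--like term found there is $\frac13(V_{\max}t_*)^2(t/t_*)^3$ per dimension. At long times it is replaced by
\begin{equation}
\langle R^2\rangle\sim0.28\,(V_{\max}t_*)^2\left(\frac t{t_*}\right)^{12/5}\quad(d=1),\qquad
\langle R^2\rangle\simeq\frac{5d}{d-1}\,V_{\max}^2\,t^2\quad(d=2,3).
\label{gauss}
\end{equation}
In two and three dimensions the adiabatic velocity limit thus sets the final speed of spreading, whatever the mass and the coupling. For $d=2$ the amplitude agrees with the classical one of Ref.~\cite{bwm}. For $d=3$ it does so if the angular decay rate used there is taken with $l(l+1)=2$ in place of $3$. Eq.~(\ref{gauss}) depends on $\hbar$ only through $\hbar\Gamma^\downarrow$ and $\kappa_0/\hbar$, so it survives the classical limit taken with these fixed.

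Rough backgrounds behave differently. The adiabatic theory predicts an infinite variance for $\alpha<2$ \cite{kbd,levy}, but at any finite band width energy conservation removes this divergence. Roughness then slows the spreading down. Single collisions which transfer a momentum comparable to $P$ erase the direction of motion in a time of order $P^{2+\alpha}$, while the heating law $P\sim t^{1/5}$ is unchanged. This is the origin of the exponent $(9+\alpha)/5$. Such collisions are quantum events, and in the classical limit just described the amplitude in Eq.~(\ref{R2}) scales as $\hbar^{1-\alpha}$ when $\beta=1+\alpha$. For the Brownian type correlation $G=e^{-|R|/X_0}$ we find $\langle R^2\rangle\simeq5V_{\max}^2t^2$ in one dimension, and growth as $t^2/\ln t$ in two and three.

By reducing the quantum dynamics to a reversible chain, we have shown that turbulent--like diffusion in a chaotic background is a transient, and have found the laws which follow it. The motion remains superdiffusive, with an exponent between $9/5$ and $12/5$ fixed by the dimension and the short distance behavior of $G$. Our derivation takes $N_0\to\infty$ before $t\to\infty$, so it does not address interference effects or the finite extent of the spectrum at fixed matrix size. Except for Eq.~(\ref{R2b}), the growth laws are proved for time averages. Pointwise versions, the full coordinate distribution and the corrections in $1/N_0$ remain to be worked out.

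\end{document}
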